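\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\B}{{\cal B}}
\newcommand{\J}{{\cal J}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YD}[1]{{}^{#1}_{#1}{\cal YD}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}

\begin{document}
\title{Lifting of Nichols Algebras and the Weyl Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite dimensional Hopf algebra whose coradical is a Hopf
subalgebra and whose infinitesimal braiding is of diagonal type is a cocycle
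twist of its associated graded Hopf algebra, with no assumption on the
realization of the braiding. We prove the same for liftings of finite
dimensional Nichols algebras over any finite group, subject to a restriction
on those simple summands which commute with all the others. This covers the
whole Heckenberger-Vendramin classification in characteristic zero. Both
results follow from the vanishing of the third cohomology of a Drinfeld
double, which reflections reduce to a question about at most three simple
summands. The Appendix treats two Nichols algebras, of dimensions 12 and 72,
that are needed in the proof.
\end{abstract}

\section{Introduction and preliminaries}

The ground field $k$ is algebraically closed of characteristic zero. Consider
a finite dimensional Hopf algebra $A$ whose coradical $H$ is a Hopf
subalgebra. Then $H$ is semisimple and $\gr A\simeq R\# H$ for a graded Hopf
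algebra $R$ in $\YD{H}$. The degree one component $V$ of $R$ is the
infinitesimal braiding of $A$. When $R$ is the Nichols algebra $\B(V)$, one
calls $A$ a lifting of $\B(V)\# H$. Finding the liftings is the last step in
the classification method of Andruskiewitsch and Schneider \cite{as}. It is
expected that every lifting is a cocycle twist of $\B(V)\# H$, so that any two
liftings are quasi-isomorphic.

Masuoka \cite{mas} found the first instances of this. Beattie,
D\u{a}sc\u{a}lescu and Raianu \cite{bdr} computed the liftings of Cartan type
$B_2$ over an abelian group, at roots of unity of odd order $n\neq5$, and
deduced that they are quasi-isomorphic. Explicit liftings in higher rank can
be found in \cite{bgm}. Following the strategy of \cite{aagmv}, Angiono and
Garc\'{\i}a Iglesias \cite{ag} proved the expected statement for every $V$ of
diagonal type whose realization is principal, that is, a sum of one
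dimensional Yetter-Drinfeld modules. Their proof goes through the generalized
Dynkin diagrams one at a time.

Over non-abelian groups, Heckenberger and Vendramin \cite{hv2,hv3} classified
the braid-indecomposable, non-simple $V$ with $\dim\B(V)<\infty$. Their list
consists of families of Lie type, six exceptional families of rank two and two
of rank three. The liftings were shown to be cocycle twists for the families
of Lie type in \cite{als}, for one exceptional family in \cite{asa}, and very
recently, with computer calculations, for two more in \cite{agu}. As far as we
know, the other five were open. They include Nichols algebras of dimensions
$262144$ and $80621568$.

The aim of this paper is to settle all these cases by one argument, which
does not require computing any lifting. Let $V$ be a Yetter-Drinfeld module
over a finite group. Write it as a sum of simple modules over the subgroup
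generated by its support, and call a summand $W$ {\em isolated} if $c^2=\id$
on $W\ot W'$ for each of the other summands $W'$. We prove the following.
\begin{itemize}
\item If $V$ is of diagonal type as a braided vector space, then $A$ is a
cocycle twist of $\B(V)\# H$, for any $H$ and any realization
(Theorem \ref{maindiag}).
\item Let $H=kG$, with $G$ any finite group. If each isolated summand of $V$
has dimension one or has one of the two Nichols algebras of the Appendix,
then every lifting of $\B(V)\# kG$ is a cocycle twist of it
(Theorem \ref{maingroup}).
\end{itemize}
The modules of \cite{hv2,hv3} have no isolated summands. The second statement
also applies to every $V$ when $G$ is nilpotent. We do not obtain the expected
statement for all finite groups. We reduce it to a condition on simple
Yetter-Drinfeld modules, and for solvable groups only finitely many braidings
remain to be checked (Corollary \ref{solvable}).

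In Section 2 we study the third cohomology of the Drinfeld double of
$\B(V)\# H$. It is invariant under reflections, and this is enough to move any
of its weights to one involving at most three simple summands. In Section 3 we
deduce that it vanishes, and in Section 4 we apply this to liftings.

The removal of a deformation by successive gauge transformations is an old
idea, see \cite{gs,eg}, and bialgebra cohomology was applied to liftings in
\cite{mw}. The closest earlier work is that of Angiono, Ardizzoni and Menini
\cite{aam}. Building on \cite{abm}, they show that $A$ is quasi-isomorphic to
a bosonization if the invariant third cohomology of $R$ vanishes, and they
check this in some examples. What is new here is the use of reflections to
prove vanishing. We depend on the classifications through a theorem of
\cite{akm} and a few properties of the list in \cite{hv2,hv3}; these are
stated in Section 3.

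\medskip
We now fix notation. Let $Q$ be a semisimple quasitriangular Hopf algebra and
$V$ a $Q$-module. {\em All Nichols algebras are assumed finite dimensional.}
Let $D_Q(V)$ be the double bosonization of $\B(V)$, see \cite{majid}.
Multiplication gives an isomorphism
$$Q\ot\B(V)\ot\B(V^*)\simeq D_Q(V).$$
The spaces $V$ and $V^*$ are stable under the adjoint action of $Q$, and their
braided commutators lie in $Q$. A morphism of quasitriangular Hopf algebras
$Q'\to Q$ extends to $D_{Q'}(V)\to D_Q(V)$. Put
$$E^n_Q(V)=\Ext^n_{D_Q(V)}(k,k),\qquad M_p(V)=\Tor_p^{\B(V)}(k,k).$$
For $V\in\YD{H}$ we take $Q=D(H)$ and omit the subscript. In this case
$D_Q(V)$ is the Drinfeld double of $\B(V)\# H$.

The $M_p(V)$ are graded $Q$-modules, zero in degrees below $p$. We have
$M_0(V)=k$ and $M_1(V)=V$. If $\B(V)=T(V)/\J$, then $M_2(V)=\J/(V\J+\J V)$ is
the space of minimal relations. We write $W\subset M$ if $W$ is isomorphic to
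a submodule of $M$.

Let $V=V_1\oplus\dots\oplus V_\theta\in\YD{H}$ with the $V_i$ simple. Give
$V_i$ the weight $\alpha_i$, where $\alpha_1,\dots,\alpha_\theta$ is the
standard basis of $\ZZ^\theta$. Then $\B(V)$ and $M_p(V)$ are
$\ZZ^\theta$-graded. So is the double, with $V_i^*$ in weight $-\alpha_i$. Let
$E^n(V)_\gamma$ consist of the classes of cocycles supported on tensors of
weight $\gamma$. We write $|\gamma|$ for the sum of the coordinates of
$\gamma$, and read inequalities between weights coordinatewise.

We recall reflections from \cite{ahs,hsbook}. For $i\neq j$ let $m_{ij}$ be
the largest $m$ with $(\ad V_i)^m(V_j)\neq0$ in $\B(V)$. Thus $m_{ij}=0$ if
and only if $c^2=\id$ on $V_i\ot V_j$. Otherwise $i$ and $j$ are
{\em neighbours}; this defines a graph, whose connected components we call the
components of $V$. The reflection $\rho_i(V)$ has $i$-th summand $V_i^*$ and
$j$-th summand $(\ad V_i)^{m_{ij}}(V_j)$. These summands are simple,
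$\rho_i^2(V)\simeq V$, and $\rho_i$ preserves $\dim\B(V)$ and the partition of
the indices into components. To $\rho_i$ corresponds the involution
$$s_i(\alpha_i)=-\alpha_i,\qquad s_i(\alpha_j)=\alpha_j+m_{ij}\alpha_i$$
of $\ZZ^\theta$. The Weyl groupoid is finite. Hence for any set $S$ of indices
there is a sequence of reflections at indices in $S$ whose composite $w_S$,
the longest element, satisfies
\begin{equation}\label{longest}
w_S(\alpha_j)\leq0\ \mbox{ for } j\in S,\qquad
w_S(\alpha_j)\geq0\ \mbox{ for } j\notin S.
\end{equation}
We call $U$ {\em equivalent} to $V$ if it is obtained from $V$ by reflections
and by taking duals.

\section{The third cohomology of the double}

We begin with the dependence on the realization.

\begin{lm}\label{change}
Let $Q'\to Q$ be a morphism of semisimple quasitriangular Hopf algebras and
$V$ a $Q$-module. Then $E^n_Q(V)$ embeds in $E^n_{Q'}(V)$. The two spaces are
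isomorphic if the morphism is surjective.
\end{lm}

\pf We have $D_Q(V)\simeq Q\ot_{Q'}D_{Q'}(V)$ and $Q'$ is semisimple, so
induction from $D_{Q'}(V)$ to $D_Q(V)$ is exact. Therefore
$$E^n_{Q'}(V)\simeq\Ext^n_{D_Q(V)}(Q\ot_{Q'}k,k).$$
Since $VQ=QV$ and $V^*Q=QV^*$, both $V$ and $V^*$ annihilate $Q\ot_{Q'}k$.
This module is thus semisimple, and has $k$ as a direct summand. It equals $k$
if the morphism is surjective. \qed

\medskip
For example, let $V\in\YD{kG}$ and let $G'$ be the normal subgroup generated
by $\supp V$. The quasitriangular Hopf algebra $k^{G'}\rtimes kG$ is a
quotient of $D(kG)$ and contains $D(kG')$. So {\em if $E^3(V)$ vanishes over
$G'$, then it vanishes over $G$.}

From now on $V=V_1\oplus\dots\oplus V_\theta\in\YD{H}$. The next lemma uses a
filtration of the kind introduced in \cite{gk}.

\begin{lm}\label{bound}
\begin{enumerate}
\item If $E^3(V)_\gamma\neq0$, then $|\gamma|\neq0$. If moreover $|\gamma|>0$,
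then $k\subset M_3(V)_\gamma$, or $V_i\subset M_2(V)_{\gamma+\alpha_i}$ for
some $i$.
\item Let $b>0$. If the restriction $E^3(V)_{b\alpha_l}\to E^3(V_l)$ is not
injective, then $V_i\subset M_2(V)_{\alpha_i+b\alpha_l}$ for some $i\neq l$.
\end{enumerate}
\end{lm}

\pf Filter $D=D_Q(V)$ by placing $Q$ in degree 0 and $V,V^*$ in degree 1. Then
$\gr D$ is the smash product of $Q$ with the braided tensor product of $\B(V)$
and $\B(V^*)$. As $Q$ is semisimple, the K\"unneth formula gives
$$\Ext^3_{\gr D}(k,k)_\gamma=\bigoplus_{p+q=3}\ \bigoplus_{\mu-\nu=\gamma}
\Hom_Q\big(M_p(V)_\mu\ot M_q(V^*)_\nu,k\big),$$
where $\mu,\nu\geq0$. Nonzero terms with $p\geq2$ have $|\gamma|>0$, and the
other nonzero terms have $|\gamma|<0$. For $|\gamma|>0$ the sum is
\begin{equation}\label{e1}
\Hom_Q(M_3(V)_\gamma,k)\oplus\bigoplus_i\Hom_Q(M_2(V)_{\gamma+\alpha_i},V_i).
\end{equation}
The bar cochain complex of $D$ is filtered, finitely in each cohomological
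degree, and its associated graded complex is that of $\gr D$. This proves (1).

For (2), let $K$ be the kernel of the restriction from the bar cochain complex
of $D$ onto that of $D_l=D_Q(V_l)$. The augmented algebra $\gr D_l$ is a
retract of $\gr D$. Hence $H^3(\gr K)_{b\alpha_l}$ is the sum of the terms of
(\ref{e1}) with $i\neq l$. If these vanish, then $H^3(K)_{b\alpha_l}=0$ and
the restriction is injective. \qed

\medskip
The bound (\ref{e1}) changes when $V$ is reflected, but the space which it
bounds does not.

\begin{pr}\label{invariance}
We have $E^n(V)_\gamma\simeq E^n(\rho_i(V))_{s_i(\gamma)}\simeq
E^n(V^*)_{-\gamma}$.
\end{pr}

\pf Let $U=\rho_i(V)$ and $s=s_i$, or let $U=V^*$ and $s=-\id$. Then $\B(U)$
is the partial dual of $\B(V)$ along $\B(V_i)$, respectively along $\B(V)$. By
\cite{hs,bls}, the categories of Yetter-Drinfeld modules over $\B(V)\# H$ and
over $\B(U)\# H$ are equivalent, by a functor which does not change the
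underlying object of $\YD{H}$.

To follow the weights, apply this with $H\ot k\Lambda$ in place of $H$, where
$\Lambda=(\ZZ/N)^\theta$ acts trivially on $V$ and $V_j$ has $\Lambda$-degree
$\alpha_j$. Then $U_j$ has $\Lambda$-degree $s(\alpha_j)$. The objects on
which $\Lambda$ acts trivially are the $\Lambda$-graded modules over the
respective doubles. The equivalence preserves them, and sends the trivial
module placed in any degree to the trivial module in the same degree. Taking
$\Ext^n$ between such modules gives
$$\bigoplus_{\gamma'\equiv\gamma\ ({\rm mod}\ N)}E^n(V)_{\gamma'}\simeq
\bigoplus_{\gamma'\equiv\gamma\ ({\rm mod}\ N)}E^n(U)_{s(\gamma')}.$$
Both $E^n(V)$ and $E^n(U)$ are finite dimensional, so it remains to take $N$
large. \qed

\begin{te}\label{reduction}
If $E^3(V)\neq0$, then some $U$ equivalent to $V$ has one of the following
properties.
\begin{itemize}
\item[(R1)] $E^3(U_l)\neq0$ for some $l$.
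\item[(R2)] $U_i\subset M_2(U_l)$ for some $i\neq l$.
\item[(R3)] $U_i\subset M_2(U)_{\alpha_j+b\alpha_l}$, where $l\notin\{i,j\}$,
$b\geq1$ and $b>m_{lj}-m_{li}$. Here $i=j$ is allowed, and $m_{lj},m_{li}$
refer to $U$.
\end{itemize}
\end{te}

\pf Consider all pairs $(U,\gamma)$ with $U$ equivalent to $V$ and
$E^3(U)_\gamma\neq0$. By Proposition \ref{invariance}, reflections and duality
act on these pairs. Call $\gamma$ mixed if it has both a positive and a
negative coordinate. Lemma \ref{bound}(1), applied to $U$ or to $U^*$, leaves
two possibilities for a mixed weight.
\begin{itemize}
\item[$(+)$] $|\gamma|>0$. There is just one negative coordinate $\gamma_i$,
it equals $-1$, and $U_i\subset M_2(U)_{\gamma+\alpha_i}$.
\item[$(-)$] $|\gamma|<0$. There is just one positive coordinate, and it
equals $1$.
\end{itemize}

Suppose first that no pair has a mixed weight. Start with a pair with
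$\gamma\geq0$ and apply, one at a time, the reflections which make up $w_S$
for $S=\{1,\dots,\theta\}$. By (\ref{longest}), at some step a nonzero weight
$\geq0$ becomes $\leq0$. A reflection changes only one coordinate, so this
weight is $b\alpha_l$ for some $l$ and some $b>0$. By Lemma \ref{bound}(2),
either (R1) holds or (R3) holds with $i=j$.

Now suppose that some pair has a mixed weight. By duality we may assume that
it is of type $(+)$, with $\gamma_i=-1$. If any pair has weight
$a\alpha_l-\alpha_i$ with $a>0$ and $l\neq i$, then this weight is of type
$(+)$ and (R2) holds. Assume that no pair has such a weight. Then $\gamma$ has
at least two positive coordinates.

Apply the reflections which make up $w_S$ for
$S=\{1,\dots,\theta\}\setminus\{i\}$. The $i$-th coordinate remains $-1$, and
by (\ref{longest}) the final weight is $\leq0$. Take the last pair in the
sequence whose weight has at least two positive coordinates. It has exactly
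two and is of type $(+)$. So it is $a\alpha_j+b\alpha_l-\alpha_i$ with
$a,b>0$, where we let $l$ be the index of the next reflection. The next weight
is
$$a\alpha_j+b'\alpha_l-\alpha_i,\qquad b'=am_{lj}-m_{li}-b\leq0.$$
By assumption $b'\neq0$. This weight thus has two negative coordinates and is
of type $(-)$. Hence $a=1$, and (R3) holds. \qed

\medskip
The relations which appear in (R3) have a simple description. For $j\neq l$
let $N=\bigoplus_bN_b$ be the kernel of the map
$$\B(V_l)\ot V_j\to\B(V),\qquad x\ot v\mapsto(\ad x)(v).$$
It is a graded left $\B(V_l)$-submodule with $N_0=0$ and $N_1=\ker(\id-c^2)$.

\begin{lm}\label{serre}
We have $M_2(V)_{\alpha_j+b\alpha_l}\simeq N_b/V_lN_{b-1}$. In particular this
module embeds in $\B^b(V_l)\ot V_j$, and it is zero if $b>m_{lj}+1$.
\end{lm}

\pf Divide $T(V)$ by the relations of $\B(V_l)$. In the quotient, the part
with weights in $\alpha_j+\ZZ\alpha_l$ is the free $\B(V_l)$-bimodule on
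$V_j$. We identify it with $\B(V_l)\ot V_j\ot\B(V_l)$ by the unitriangular map
$x\ot v\ot y\mapsto(\ad x)(v)y$. In $\B(V)$ the elements $(\ad x)(v)$ lie in
the algebra $K$ of right $\B(V_l)$-coinvariants, and
$\B(V)\simeq K\ot\B(V_l)$. So the kernel of the map from this bimodule to
$\B(V)$ is $N\ot\B(V_l)$. Dividing the kernel by its left and right multiples
by $V_l$ leaves $N/V_lN$. Finally, $N_b=\B^b(V_l)\ot V_j$ for $b>m_{lj}$. \qed

\section{Vanishing theorems}

For braidings of diagonal type, (R2) and (R3) are excluded by the following
result of Angiono, Kochetov and Mastnak.

\begin{te}\cite{akm}\label{akm}
If $\Gamma$ is an abelian group, $V\in\YD{k\Gamma}$ and $\dim\B(V)<\infty$,
then every morphism $M_2(V)\to V$ in $\YD{k\Gamma}$ is zero.
\end{te}

\begin{te}\label{vanishdiag}
Let $H$ be semisimple and let $V\in\YD{H}$ be of diagonal type as a braided
vector space. Then $E^3(V)=0$.
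\end{te}

\pf First let $H=k\Gamma$ with $\Gamma$ abelian. By Theorems \ref{reduction}
and \ref{akm} it is enough to treat $V=kx$. Then $\B(V)=k[x]/(x^n)$, where the
braiding is a root of unity $q\neq1$ of order $n$. The space $M_3(V)$ is
isomorphic to $V^{\ot(n+1)}$, which is nontrivial because $q^{n+1}\neq1$.
Lemma \ref{bound}(1), Theorem \ref{akm} and duality give $E^3(V)=0$.

In general, let $Q$ be the quotient Hopf algebra of $D(H)$ which acts
faithfully on $\bigoplus_mV^{\ot m}$. Let $Q'\subseteq Q$ be the Hopf
subalgebra generated by the two legs of the $R$-matrix \cite{rad}. In the
monomial bases given by a diagonalizing basis of $V$, the $R$-matrix acts
diagonally on every $V^{\ot m}\ot V^{\ot m'}$. Hence $Q'$ acts diagonally on
every $V^{\ot m}$, and is commutative. Being quasitriangular, it is also
cocommutative. So $Q'=k\Gamma$ for a finite abelian group $\Gamma$, and $Q'$
is a quasitriangular quotient of $D(k\Gamma)$. By Lemma \ref{change},
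$$E^3_{D(H)}(V)\simeq E^3_Q(V)\hookrightarrow E^3_{Q'}(V)\simeq
E^3_{D(k\Gamma)}(V)=0,$$
as required. \qed

\medskip
For the rest of this section, $G$ is a finite group generated by the support
of $V=V_1\oplus\dots\oplus V_\theta\in\YD{kG}$. The support of any equivalent
module also generates $G$. A one dimensional module is called a {\em point};
its support is central. If $W$ is simple and $g\in\supp W$, then $g$ acts on
$W_g$ by a scalar $q_W$ which does not depend on $g$. Put $q_i=q_{V_i}$ and
$q^\gamma=\prod_iq_i^{\gamma_i}$. Since $\B(V)$ is finite dimensional,
$q_i\neq1$.

\begin{lm}\label{twist}
If $W\subset M_2(V)_\mu$ is simple, then $q_W=q^\mu$. If
$E^n(V)_\gamma\neq0$, then $q^\gamma=1$.
\end{lm}

\pf If $r$ is a primitive element of $G$-degree $g$ in a Hopf algebra in
$\YD{kG}$, then $S^2(r)=g^{-1}\cdot r$ in the bosonization. So $S^2$ is
$q_i^{-1}$ on $V_i$, and $q^{-\mu}$ on products of weight $\mu$. Now
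$M_2(V)_\mu$ is a space of primitive elements in the quotient of $T(V)$ by the
relations of degree less than $|\mu|$. Comparing the two formulas for $S^2$
gives the first claim.

On the Drinfeld double, $S^2$ is likewise multiplication by $q^{-\gamma}$ in
weight $\gamma$. It is an inner automorphism, so it acts trivially on
$E^n(V)$. \qed

\begin{lm}\label{components}
The summands in a component $C$ of $V$ remain simple over the subgroup $G_C$
generated by their supports. If $i\in C$, and $V_i$ embeds in a tensor product
of summands outside $C$ and their duals, then $V_i$ is a point and $q_i=-1$.
\end{lm}

\pf For $v$ of degree $g$ and $w$ of degree $h$ we have
\begin{equation}\label{csquare}
c^2(v\ot w)=ghg^{-1}\cdot v\ot g\cdot w.
\end{equation}
Let $i\in C$, $j\notin C$ and $h\in\supp V_j$. By (\ref{csquare}), $h$
commutes with each $g\in\supp V_i$ and acts on $(V_i)_g$ by a scalar. So all
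such $h$ centralize $G_C$, the support of $V_i$ is one $G_C$-class, and $h$
acts by a scalar on all of $V_i$. This proves the first claim.

Under the second hypothesis, $c^2=\id$ on $V_i\ot V_l$ for every $l\in C$,
including $l=i$. Then $C=\{i\}$ and $G_C$ is abelian. So $V_i$ is a point and
$q_i^2=1$. \qed

\medskip
We say that a module has type ${\cal F}$, respectively ${\cal T}$, if its
braiding is given by the constant cocycle $-1$ on the class of transpositions
in $\mathbb{S}_3$, respectively on a class of 3-cycles in $\mathbb{A}_4$. The
Nichols algebras have dimensions 12 and 72.

In characteristic zero the Heckenberger-Vendramin list consists of the pairs
over quotients of the groups $\Gamma_2,\Gamma_3,\Gamma_4,T$ in \cite{hv2}, and
of the tuples with skeleton $\alpha_\theta$, $\beta_3'$, $\beta_3''$,
$\gamma_\theta$, $\delta_\theta$, $\varepsilon_6$, $\varepsilon_7$,
$\varepsilon_8$ or $\varphi_4$ in \cite{hv3}. We need only the following
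properties of its members.

\begin{te}\cite{hv2,hv3}\label{hv}
Suppose that $G$ is not abelian, $\theta\geq2$, and $V$ has one component.
\begin{itemize}
\item[(a)] For each $i$, either $q_i=-1$, or $V_i$ is a point and $q_i$ is a
primitive sixth root of 1.
\item[(b)] Let $\dim V_l=2$ and let $j$ be a neighbour of $l$ with
$\dim V_j>1$. Then $m_{lj}=1$, and $V_l$ is the sum of two homogeneous lines
which are interchanged by every element of $\supp V_j$.
\item[(c)] Let $\dim V_l>2$. Then $l$ has a single neighbour $j$, and one of
the following holds.
\begin{itemize}
\item[(c1)] $V_l$ has type ${\cal T}$, $m_{lj}=3$ and $q_j\neq-1$.
\item[(c2)] $V_l$ has type ${\cal F}$, $m_{lj}=2$ and $\supp V_j$ is central.
\item[(c3)] $n=\dim V_l$ is $3$ or $4$, $m_{lj}=2$, $\dim V_j=2$, and any
other summand is a point. There are $g,h,\epsilon\in G$, with $\epsilon$ of
order $n$, such that
$$hg=\epsilon gh,\qquad g\epsilon=\epsilon^{-1}g,\qquad h\epsilon=\epsilon h,$$
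$$\supp V_l=g\langle\epsilon\rangle,\qquad \supp V_j=\{h,\epsilon^{-1}h\}.$$
If $n=3$, then $V_l$ has type ${\cal F}$. If $n=4$, then $\epsilon^2$ acts on
$V_j$ by $-1$.
\end{itemize}
\end{itemize}
\end{te}

Case (c1) is the pair over $T$, and (c3) with $n=4$ is the pair over
$\Gamma_4$. The remaining cases of (c) come from $\Gamma_3$, $\beta_3'$ and
$\beta_3''$. By Lemma \ref{components}, the theorem applies to any component
$C$ with at least two indices and with $G_C$ not abelian.

\begin{lm}\label{two}
In the situation of (b), $c^4=\id$ on $V_l\ot V_j$, and
$M_2(V)_{\alpha_j+b\alpha_l}=0$ for $b\geq2$.
\end{lm}

\pf Let $x_1,x_2$ span the two lines. By (\ref{csquare}), $c^2$ interchanges
$x_1\ot V_j$ and $x_2\ot V_j$. So $N_1=\ker(\id-c^2)$ projects injectively to
each of them, and $\dim N_1\leq\dim V_j$. The $j$-th summand of $\rho_l(V)$ is
$V_j'\simeq(V_l\ot V_j)/N_1$, whence $\dim V_j'\geq\dim V_j$. The same
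argument for $\rho_l(V)$ gives the opposite inequality. Thus both projections
of $N_1$ are bijective, and this implies $c^4=\id$.

As $q_l=-1$, we have $x_1^2=x_2^2=0$. Therefore $x_1N_1=x_1x_2\ot V_j$ and
$x_2N_1=x_2x_1\ot V_j$. So $V_lN_1=\B^2(V_l)\ot V_j$, and Lemma \ref{serre}
applies. \qed

\medskip
Let $W$ be simple over the group generated by its support. We consider the
following condition, in which $E^3(W)$ is taken over that group.
\begin{itemize}
\item[$(*)$] $E^3(W)=0$, and $q_W^a\neq-1$ whenever $\B(W)$ or $\B(W^*)$ has a
minimal relation of degree $a$.
\end{itemize}
It is shown in the Appendix that types ${\cal F}$ and ${\cal T}$ satisfy
$(*)$, and that their minimal relations have even degree.

\begin{te}\label{vanishgroup}
If every isolated summand of $V$ is a point or satisfies $(*)$, then
$E^3(V)=0$.
\end{te}

\pf We use induction on $\dim\B(V)$. The hypothesis passes to equivalent
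modules, so by Theorem \ref{reduction} it is enough to exclude (R1)--(R3) for
$V$ itself.

Note that the elements of the support of a summand of dimension at most two
commute. Restricting to an abelian subgroup and using Theorem \ref{akm}, we
obtain the following.
\begin{itemize}
\item[$(\dagger)$] (R2) is impossible if $\dim V_l\leq2$. (R3) is impossible
if the supports of $V_j$ and $V_l$ generate an abelian group, for instance if
one of these modules is a point and the other has dimension at most two.
\end{itemize}

{\em Step 1: (R1).} If $\dim V_l\leq2$, apply Theorem \ref{vanishdiag}. If
$V_l$ satisfies $(*)$, apply the remark after Lemma \ref{change}. Otherwise
$V_l$ is as in (c3) with $n=4$. Over the group generated by its support, $V_l$
is then the sum of two simple modules, with supports $\{g,g\epsilon^2\}$ and
$\{g\epsilon,g\epsilon^3\}$. These supports do not commute, so neither module
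is isolated. By induction and Lemma \ref{change}, $E^3(V_l)=0$.

\smallskip
{\em Step 2: (R2).} Let $V_i$ be a relation of degree $a$ of $\B(V_l)$. Then
$q_i=q_l^a$ by Lemma \ref{twist}, and $\dim V_l>2$ by $(\dagger)$. If $V_l$ is
isolated, then $q_i=-1$ by Lemma \ref{components}, contrary to $(*)$.

If $V_l$ is not isolated, then $q_l=-1$, so $a$ is odd. This excludes types
${\cal F}$ and ${\cal T}$, and leaves (c3) with $n=4$. There a product of an
odd number of elements of $\supp V_l$ inverts $\epsilon$. But $\supp V_i$
commutes with $\epsilon$ for every $i\neq l$, a contradiction.

\smallskip
{\em Step 3: (R3), with $j$ and $l$ in different components.} By Lemmas
\ref{serre} and \ref{twist}, $V_i\subset V_l\ot V_j$ and $q_i=q_jq_l$. We use
only these two facts, which are symmetric in $j$ and $l$. So we may assume
that $i$ is not in the component of $j$. Since $V_j\subset V_l^*\ot V_i$,
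Lemma \ref{components} shows that $V_j$ is a point with $q_j=-1$. Thus
$q_i=-q_l$, and $\dim V_i=\dim V_l>1$ by $(\dagger)$.

As $V_l$ is not a point, the same lemma shows that $i$ and $l$ are in one
component. They are distinct because $q_i\neq q_l$. Now (a) gives
$q_i=q_l=-1$, a contradiction.

\smallskip
{\em Step 4: (R3), with $j$ and $l$ in one component $C$.} By $(\dagger)$,
$G_C$ is not abelian. Either $i\in C$, or $V_i$ is a point with $q_i=-1$. In
both cases $V_i$ has the property in (a). By Lemmas \ref{serre} and
\ref{twist},
$$V_i\subset\B^b(V_l)\ot V_j,\qquad q_i=q_jq_l^b,\qquad 1\leq b\leq m_{lj}+1.$$

Suppose that $V_l$ is a point. Then $\dim V_i=\dim V_j>1$ by $(\dagger)$, so
$q_i=q_j=-1$ and $q_l^b=1$. But then $\B^b(V_l)=0$.

Hence $\dim V_l>1$ and $q_l=-1$. The negative of a scalar allowed by (a) is
never allowed by (a). So $b$ is even and $q_i=q_j$. In particular $j$ is a
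neighbour of $l$. The case $\dim V_l=2$ is excluded by $(\dagger)$ and Lemma
\ref{two}, so (c) applies.

In (c1), $V_i$ and $V_j$ are points, so a product of $b$ elements of
$\supp V_l$ is central. Passing to $\mathbb{A}_4$, we see that 3 divides $b$.
This is impossible, as $b$ is 2 or 4.

In (c2) and (c3) we have $b=2=m_{lj}$. The inequality in (R3) gives
$m_{li}>0$, so $i=j$ and
\begin{equation}\label{self}
V_j\subset\B^2(V_l)\ot V_j.
\end{equation}
For type ${\cal F}$, the part of $V_l\ot V_l$ with central degree is spanned
by tensors $x\ot x$ with $x$ homogeneous. These vanish in $\B^2(V_l)$, which
excludes (c2).

In (c3), the elements $g^2$ and $z=\epsilon^{-1}h^2$ are central. Comparing
supports in (\ref{self}) gives $g^2\in\langle\epsilon\rangle$. Since $g$
inverts $\epsilon$, it follows that $g^4=1$. Comparing the actions of $z$ in
(\ref{self}) shows that $z^2$ acts trivially on $V_l$.

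By (\ref{csquare}) and $q_j=q_l=-1$, the map $c^2$ acts on the component of
degree $hg$ of $V_j\ot V_l$ as $hg$ does. By Lemma \ref{two}, with $j$ and $l$
interchanged, the central element $(hg)^2=zg^2$ therefore acts trivially on
$V_j\ot V_l$. So does its square $z^2$. Hence $z^2=\epsilon^{-2}h^4$ acts
trivially on $V_j$. As $h$ acts by $-1$ on $(V_j)_h$, the element $\epsilon^2$
acts trivially on $(V_j)_h$, and by conjugation on all of $V_j$. For $n=4$
this contradicts (c3).

For $n=3$ we conclude that $g^2=1$ and that $\epsilon$ acts trivially on
$V_j$. By (\ref{self}), $\epsilon$ then has a nonzero fixed vector in
$\B^2(V_l)$. This space has degrees $\epsilon^{\pm1}$, and on each homogeneous
component the degree acts as $c^2$. So $c^2$ has a nonzero fixed vector in
$\B^2(V_l)\simeq{\rm Im}(\id+c)$. But $c^3=-\id$ on $V_l\ot V_l$. Thus $c$ is
diagonalizable, and every vector fixed by $c^2$ lies in $\ker(\id+c)$, which
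meets ${\rm Im}(\id+c)$ in zero. This contradiction ends the proof. \qed

\section{Quasi-isomorphism of liftings}

Let $L=\B(V)\# H$, with its grading by $\ZZ$. The Gerstenhaber-Schack
bicomplex \cite{gs} has terms
$$C^{p,q}=\Hom(L^{\ot p},L^{\ot q}),\qquad p,q\geq0.$$
It carries the Hochschild differential $\partial$ and the coalgebra
differential $\delta$, which commute and preserve the degree of a map. By a
theorem of Taillefer \cite{tai}, its total cohomology is
$\Ext^*_{D(L)}(k,k)=E^*(V)$. The normalized cochains give the same cohomology.
The term $C^{3,0}$ corresponds to associators, so we allow coquasi-bialgebras
in the intermediate steps of the next proof.

\begin{pr}\label{gauge}
If $E^3(V)=0$, then every lifting of $L$ is a cocycle twist of $L$.
\end{pr}

\pf Consider coquasi-bialgebra structures $(m',\Delta',\Phi)$ on the vector
space $L$ which have the unit and counit of $L$. Our convention is
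$$a_1(b_1c_1)\Phi(a_2,b_2,c_2)=\Phi(a_1,b_1,c_1)(a_2b_2)c_2.$$
Say that such a structure has order $r\geq1$ if $m'-m$, $\Delta'-\Delta$ and
$\Phi-\varepsilon^{\ot3}$ are sums of homogeneous maps of degree at most $-r$.
Let $A$ be a lifting. Choose in $\ker\varepsilon$ a complement to each term of
the coradical filtration in the next term. This identifies $A$ with a
structure of order 1 with trivial $\Phi$.

Given a structure of order $r$, let $\varphi\in C^{3,0}$, $\mu\in C^{2,1}$ and
$\nu\in C^{1,2}$ be the components of degree $-r$ of $\Phi$, $m'$ and
$\Delta'$. They are normalized cochains. In degree $-r$, the pentagon axiom,
quasi-associativity, the multiplicativity of $\Delta'$ and coassociativity
read
$$\partial\varphi=0,\qquad\partial\mu+\delta\varphi=0,\qquad
\delta\mu+\partial\nu=0,\qquad\delta\nu=0.$$
Up to the signs of its components, $(\varphi,\mu,\nu)$ is thus a total
3-cocycle. The spaces $C^{0,q}$ vanish in negative degrees. So there are
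normalized $s\in C^{2,0}$ and $f\in C^{1,1}$ of degree $-r$ with
$$\varphi=\partial s,\qquad\mu=\partial f-\delta s,\qquad\nu=-\delta f.$$

The map $\tau=\varepsilon^{\ot2}-s$ is convolution invertible. Twisting by
$\tau$ replaces $m'$ by $\tau*m'*\tau^{-1}$, and in degree $-r$ it adds
$(-\partial s,\delta s,0)$ to $(\varphi,\mu,\nu)$. Pulling the structure back
along the bijection $\id-f$ adds $(0,-\partial f,\delta f)$. Neither operation
changes the components of degree greater than $-r$. We arrive at a structure
of order $r+1$.

Since $L$ is finite dimensional, a structure of sufficiently large order is
that of $L$. Composing the twists and the isomorphisms, we find $\sigma$ such
that $A^\sigma\simeq L$ as coquasi-bialgebras. The associators of $A$ and of
$A^\sigma$ are both trivial, which says that $\sigma$ is a 2-cocycle. \qed

\begin{te}\label{maindiag}
Let $A$ be a finite dimensional Hopf algebra whose coradical $H$ is a Hopf
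subalgebra. If the infinitesimal braiding $V$ of $A$ is of diagonal type as a
braided vector space, then $A$ is a cocycle twist of $\B(V)\# H$.
\end{te}

\pf Write $\gr A=R\# H$. Each component $R^m$ embeds in $V^{\ot m}$. With the
notation of the proof of Theorem \ref{vanishdiag}, $R$ is therefore a Hopf
algebra in the category of $Q$-modules, and so in $\YD{k\Gamma}$. Angiono
\cite{ang} proved that a finite dimensional pointed Hopf algebra with abelian
group of grouplikes is generated by grouplike and skew-primitive elements.
Applied to $R\# k\Gamma$, this gives $R=\B(V)$. Now use Theorem
\ref{vanishdiag} and Proposition \ref{gauge}. \qed

\begin{te}\label{maingroup}
Let $G$ be a finite group and let $V\in\YD{kG}$ with $\dim\B(V)<\infty$.
Suppose that each isolated summand of $V$ is a point, or has type ${\cal F}$
or ${\cal T}$, or more generally satisfies $(*)$. Then every lifting of
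$\B(V)\# kG$ is a cocycle twist of $\B(V)\# kG$. In particular any two
liftings are quasi-isomorphic.
\end{te}

\pf By Theorem \ref{vanishgroup} and Proposition \ref{app}, $E^3(V)$ vanishes
over the subgroup generated by $\supp V$. By Lemma \ref{change} it vanishes
over $G$, and Proposition \ref{gauge} applies. \qed

\begin{co}\label{solvable}
Let $G$ be a finite solvable group and let $V\in\YD{kG}$ with
$\dim\B(V)<\infty$. Suppose that no isolated summand of $V$ has a Nichols
algebra of dimension $576$, $1280$, $5184$ or $326592$. Then any two liftings
of $\B(V)\# kG$ are quasi-isomorphic. The hypothesis holds for every $V$ if
none of $\mathbb{A}_4$, $\mathbb{F}_5\rtimes\mathbb{F}_5^\times$ and
$\mathbb{F}_7\rtimes\mathbb{F}_7^\times$ is a subquotient of $G$, for example
if $G$ is nilpotent.
\end{co}

\pf Let $W$ be an isolated summand which is not a point. By Lemma
\ref{components}, $\supp W$ is a conjugacy class of the solvable group which
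it generates, and this group is not cyclic. Such modules are classified in
\cite{ahv}. Apart from types ${\cal F}$ and ${\cal T}$ there are finitely many
braidings, and their Nichols algebras have the four dimensions above. The
inner groups of their supports are, in the same order, $\mathbb{S}_4$,
$\mathbb{F}_5\rtimes\mathbb{F}_5^\times$, $\mathbb{A}_4$ and
$\mathbb{F}_7\rtimes\mathbb{F}_7^\times$. \qed

\medskip
A proof that every finite dimensional pointed Hopf algebra is a lifting of a
Nichols algebra has recently been proposed in \cite{conj}. We have not used
it. Granting it, Theorem \ref{maingroup} applies to every finite dimensional
pointed Hopf algebra with such an infinitesimal braiding.

\medskip
\noindent{\bf Question:} Let $W$ be simple over the finite group generated by
its support, with $\dim\B(W)<\infty$. Does $W$ always satisfy $(*)$? By
Theorem \ref{maingroup}, a positive answer would show that all liftings over
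all finite groups are cocycle twists.

\appendix
\section{The Nichols algebras of dimensions 12 and 72}

\begin{pr}\label{app}
Let $W$ have type ${\cal F}$ or ${\cal T}$. Then the minimal relations of
$\B(W)$ have even degree, and $W$ satisfies $(*)$.
\end{pr}

\pf The dual of $W$ has the same type, and $q_W=-1$. So the second half of
$(*)$ follows from the claim about relations. For the first half, by Lemma
\ref{bound}(1) and duality it is enough to show that $E^3(W)_n=0$ for $n>0$.
Suppose that this space is nonzero. Then $n$ is even by Lemma \ref{twist}, and
\begin{equation}\label{alt}
k\subset M_3(W)_n\quad\mbox{or}\quad W\subset M_2(W)_{n+1}.
\end{equation}

For type ${\cal F}$ the algebra $\B(W)$ is quadratic. \c{S}tefan and Vay
\cite{sv} proved that its Yoneda algebra is a polynomial ring over the
quadratic dual, in one variable of cohomological degree 4. Hence $M_2(W)$ lies
in degree 2 and $M_3(W)$ in degree 3. So $n$ is 1 or 3, a contradiction.

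For type ${\cal T}$, the algebra $\B(W)$ has generators $a,b,c,d$ and
relations
$$a^2=b^2=c^2=d^2=0,\qquad (cb+ba+ac)^3=0,$$
$$ca+bc+ab=da+cd+ac=db+ba+ad=dc+cb+bd=0,$$
see \cite{gra,hvpbw}. The quadratic relations imply $bab=aba$ and $cbc=bcb$,
and they reduce the relation of degree six to $cbacba+bacbac+acbacb=0$. Order
words by length and then lexicographically, with $a<b<c<d$. The leading words
of these relations are
$$aa,\ bb,\ cc,\ dd,\ ca,\ da,\ db,\ dc,\ bab,\ cbc,\ cbacba.$$
A word containing none of them has the form $uvw$, where
$u\in\{1,a,b,ab,ba,aba\}$, $v$ is one of the six prefixes of $cbacb$, and
$w\in\{1,d\}$. There are $72=\dim\B(W)$ such words, so these relations form a
Gr\"obner basis.

By Anick's resolution \cite{anick}, each degree of $M_3(W)$ is the length of a
word formed by two leading words with a proper overlap. Two words of length at
most 3 give a length between 3 and 5. If one of the words has length 6, the
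length is between 7 and 11. The degrees of $M_2(W)$ are 2 and 6. Thus
(\ref{alt}) implies that $n$ is not divisible by 6.

On the other hand, the group generated by $\supp W$ maps onto $\ZZ/3$, sending
every element of $\supp W$ to the same generator. Comparing group degrees in
(\ref{alt}) shows that 3 divides $n$. Since $n$ is even, this is a
contradiction. \qed

\end{document}
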